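\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\textbf{The law of the iterated logarithm and its failure\\[1mm] in simultaneous Diophantine approximation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Schmidt proved that for a nonincreasing $\psi$ and almost every $\alpha\in\R^d$, the number of $n\le N$ with $\|n\alpha\|<\psi(n)$ is asymptotic to its mean $\Psi(N)$ whenever $\Psi(N)\to\infty$. We prove a zero--one law for the size of the error term in every dimension $d\ge2$. The law of the iterated logarithm holds, with a constant independent of $\psi$, as long as $N\psi(N)^d$ is somewhat smaller than $\Psi(N)^{1/2}$, and it fails when the two are of the same order. The best error term valid for all $\psi$ is described by an integral test. The proofs rely on Rogers' mean value formula, the equidistribution of expanding horospheres, and an approximation by independent random lattices.
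\end{abstract}

\section{Introduction}

Quantitative forms of Khintchine's theorem compare the counting function
\[ R(N)=\#\{1\le n\le N : \|n\alpha\|<\psi(n)\} \qquad\text{with its mean}\qquad \Psi(N)=\sum_{n=1}^N(2\psi(n))^d . \]
Here $\alpha\in[0,1]^d$, and $\|\cdot\|$ is the distance from the nearest integer point in the maximum norm. For monotone $\psi$ with $\Psi(N)\to\infty$, Schmidt \cite{SCH1,SCH2} showed that the error $\Delta(N)=R(N)-\Psi(N)$ is $O(\Psi(N)^{1/2+\eps})$ for almost every $\alpha$. The underlying variance method yields bounds of the form $\Psi^{1/2}(\log\Psi)^c$, always with $c>3/2$, see \cite{HA,SP}. For independent events the error would be $O(\sqrt{\Psi\log\log\Psi})$. We study the true order of $\Delta(N)$ in simultaneous approximation, and in particular the question whether this prediction is correct.

Throughout, $d\ge2$, the function $\psi:\mathbb N\to(0,1/2]$ is nonincreasing, and $\Psi(N)\to\infty$. Reading $\log\log t$ as $1$ for $t\le e^e$, we put
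\[ L(N)=\sqrt{2\Psi(N)\log\log\Psi(N)} \qquad\text{and}\qquad \sigma=\left(\frac{2\zeta(d)}{\zeta(d+1)}-1\right)^{1/2}. \]

\begin{thm}\label{example}
Let $a\ge-1$, and assume that $\psi(n)^d\asymp(\log n)^a/n$ for large $n$. Then for almost every $\alpha$,
\[ \limsup_{N\to\infty}\frac{|\Delta(N)|}{L(N)}=\begin{cases}\sigma&\text{if } a<1,\\ \infty&\text{if } a=1,\\ 0&\text{if } a>1.\end{cases} \]
If $a=1$, then for almost every $\alpha$,
\[ \limsup_{N\to\infty}\frac{|\Delta(N)|}{\Psi(N)^{1/2}(\log\Psi(N))^{b}}=\begin{cases}0&\text{if } b>1/(d+1),\\ \infty&\text{if } b\le1/(d+1).\end{cases} \]
\end{thm}

Theorem \ref{example} is a special case of Theorems \ref{zeroone} and \ref{lil} below, which require no regularity of $\psi$ beyond monotonicity.

In dimension one, limit theorems for such counting functions were obtained from continued fractions by LeVeque \cite{LE}, Philipp \cite{PH} and Fuchs \cite{FU}. For $d\ge2$, the closest earlier results are the central limit theorems of Dolgopyat, Fayad and Vinogradov \cite{DFV} and of Bj\"orklund and Gorodnik \cite{BG}, and the constant $\sigma$ already appears in \cite{BG}. See \cite{ADG,LI} for inhomogeneous and \cite{BFG} for multiplicative versions. The targets in \cite{BG,DFV} have volume exactly $c/n$, which makes $R(N)$ essentially an ergodic sum of a single function on the space of lattices.

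For general $\psi$ this stationarity is lost, and rare large summands may dominate. They occur when $\alpha$ is close to a rational hyperplane. We estimate them, without losing any logarithmic factor, through the dual lattice. We then combine Bernstein's blocking method with effective equidistribution to replace the counts in separated ranges of $n$ by counts in independent random lattices.

\section{Main results}

The behavior of $\Delta$ is governed by
\[ V(N)=N(2\psi(N))^d\le\Psi(N), \]
which for regular $\psi$ is comparable to the expected number of solutions between $N$ and $2N$.

\subsection{A zero--one law for the error term}

Let $\omega(s)=\min\{s^{d-1},s^{-1/4}\}$ for $s>0$.

\begin{thm}\label{zeroone}
Let $G:\mathbb N\to(0,\infty)$ be nondecreasing with $L(N)\ll G(N)$, and consider the series
\begin{equation}\label{series}
\sum_{n=1}^\infty\frac{\psi(n)^d}{G(n)^2}\,\omega\!\left(\frac{V(n)}{G(n)}\right).
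\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{series} converges, then $\limsup|\Delta(N)|/G(N)\le\sigma\limsup L(N)/G(N)$ for almost every $\alpha$.
\item[(ii)] If \eqref{series} diverges and $V(N)\ll G(N)$, then $\limsup|\Delta(N)|/G(N)=\infty$ for almost every $\alpha$.
\end{enumerate}
\end{thm}

The criterion is thus necessary and sufficient whenever $V\ll G$. When $V/G$ is unbounded we only claim sufficiency, and the exponent $1/4$ has not been optimized. This is enough to find the best error term that holds for all $\psi$.

\begin{cor}\label{uniform}
Let $g:(0,\infty)\to(0,\infty)$ be such that $g(t)/t^{1/2}$ is nondecreasing and $g(t)/t$ is nonincreasing. If $\int_1^\infty g(t)^{-2}\,\mathrm dt<\infty$, then for every $\psi$ we have $\Delta(N)=o(g(\Psi(N)))$ almost everywhere. If the integral diverges, then for some $\psi$ we have $\limsup|\Delta(N)|/g(\Psi(N))=\infty$ almost everywhere.
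\end{cor}

Indeed, if the integral converges, then $t\log t=o(g(t)^2)$, and Theorem \ref{zeroone} (i) applies to $G=g(\Psi)$ because $\omega\le1$. If it diverges, normalize $g(1)=1$ and define $\psi$ by $\Psi(1)=1$ and $\Psi(n+1)=\Psi(n)+g(\Psi(n))/n$. Both $g(\Psi(n))/\Psi(n)$ and $\Psi(n)/n$ are nonincreasing and at most $1$, so $\psi$ is admissible. Here $V\asymp g(\Psi)$, and \eqref{series} diverges together with the integral.

For instance, $\Delta\ll(\Psi\log\Psi)^{1/2}(\log\log\Psi)^{1/2+\eps}$ holds almost everywhere for every $\psi$ and $\eps>0$, and this is false with $\eps=0$.

\subsection{Below and above the critical size}

\begin{thm}\label{lil}
\begin{enumerate}
\item[(i)] If $\sum_n\psi(n)^dV(n)^{d-1}/L(n)^{d+1}<\infty$, then for almost every $\alpha$,
\[ \limsup_{N\to\infty}\frac{\Delta(N)}{L(N)}=\sigma\qquad\text{and}\qquad\liminf_{N\to\infty}\frac{\Delta(N)}{L(N)}=-\sigma . \]
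\item[(ii)] If $V(N)=o(\Psi(N)^{1/2})$ and $\alpha$ is uniformly distributed on $[0,1]^d$, then $\Delta(N)/(\sigma\Psi(N)^{1/2})$ converges in distribution to the standard normal law.
\item[(iii)] If $V(N)\gg\Psi(N)^{1/2+\eps}$ with some $0<\eps\le1/2$, then $\Delta(N)\ll\Psi(N)^{1/2-\eps/8}$ for almost every $\alpha$.
\end{enumerate}
\end{thm}

By Theorem \ref{zeroone} (ii), the condition in (i) is also necessary as long as $V\ll L$. It is satisfied whenever $V\ll\Psi^{1/2}(\log\Psi)^{-c}$ with some $c\ge1/(d-1)$. This gives the case $a<1$ of Theorem \ref{example}, and (iii) gives the case $a>1$. For $a=1$ we have $V\asymp\Psi^{1/2}$. The series \eqref{series} then diverges for $G=L$, and for $G=\Psi^{1/2}(\log\Psi)^b$ with $b>0$ it converges precisely when $b(d+1)>1$.

Section \ref{lattices} collects the facts on random lattices that we use. Theorem \ref{zeroone} is proved in Section \ref{mainproof}, which starts with an outline, and Theorem \ref{lil} is proved in Section \ref{lilproof}.

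\section{Random lattices}\label{lattices}

Let $D=d+1$. We write points of $\R^D$ as $(y,x)$ with $y\in\R^d$ and $x\in\R$, and $|\cdot|$ for the maximum norm. The symbols $\PP$ and $\E$ refer to a uniformly distributed $\alpha\in[0,1]^d$. Let $\mu$ be the invariant probability measure on the space of unimodular lattices in $\R^D$. It is preserved by passing from $\Lambda$ to the dual lattice $\Lambda^*$.

Put $\mathcal Sf(\Lambda)=\sum_{v\in\Lambda\setminus\{0\}}f(v)$. Siegel \cite{SI} proved that $\E_\mu\mathcal Sf=\int f$. Rogers \cite{RO} proved that for $D\ge3$ the sum of $f(v)f(w)$ over all linearly independent pairs $v,w\in\Lambda$ has mean $(\int f)^2$. Consequently,
\begin{equation}\label{rogers}
\Var_\mu\mathcal Sf=\sum_{\substack{p\ne0,\ q\ge1\\ \gcd(p,q)=1}}\int_{\R^D}f(pv)f(qv)\,\mathrm dv\le2\zeta(D/2)^2\|f\|_2^2 .
\end{equation}
Interpolation between $L^1$ and $L^2$ gives
\begin{equation}\label{lp}
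\textstyle\left\|\mathcal Sf-\int f\right\|_{L^{7/4}(\mu)}\ll\|f\|_{7/4}.
\end{equation}

Let $\lambda_1,\dots,\lambda_D$ be the successive minima. By the theorems of Minkowski and Mahler, $\lambda_1(\Lambda)\cdots\lambda_d(\Lambda)\asymp\lambda_1(\Lambda^*)$. For $1\le r\le d$, the mean number of primitive sublattices of rank $r$ and covolume at most $t$ is a constant times $t^D$ \cite{KIM,TH}, hence
\begin{equation}\label{minima}
\mu(\lambda_1\cdots\lambda_r\le t)\ll t^D .
\end{equation}
If the boundary of a bounded set $S$ is covered by the images of $O(1)$ maps $[0,1]^d\to\R^D$ with Lipschitz constant $O(\rho)$, then by \cite[Theorem 5.4]{WI},
\begin{equation}\label{lipschitz}
|\#(\Lambda\cap S)-\vol S|\ll1+\sum_{r=1}^d\frac{\rho^r}{\lambda_1(\Lambda)\cdots\lambda_r(\Lambda)} .
\end{equation}

Define the linear maps
\[ u(\beta)(y,x)=(y+x\beta,x)\qquad\text{and}\qquad b_k(y,x)=(2^{k/D}y,2^{-kd/D}x), \]
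so that $b_ku(\beta)=u(2^k\beta)b_k$, and let $\Lambda_\alpha=u(\alpha)\Z^D$. We need the following form of the equidistribution theorem of Kleinbock and Margulis. There are $c>0$ and $s\in\mathbb N$ such that for all $j\ge0$ and all smooth $\varphi$ with bounded derivatives,
\begin{equation}\label{km}
\left|\int_{[0,1]^d}\varphi(b_ju(\beta)\Lambda)\,\mathrm d\beta-\E_\mu\varphi\right|\ll2^{-cj}\|\varphi\|_{C^s}\qquad\text{whenever }\lambda_1(\Lambda)\ge2^{-cj}.
\end{equation}
This is \cite[Theorem 2.5]{KMI} applied to a smooth approximation of the indicator of the cube, together with the lower bound $\gg\lambda_1(\Lambda)^D$ for the injectivity radius \cite[Proposition 3.5]{KM}.

\section{Proof of Theorem \ref{zeroone}}\label{mainproof}

\subsection{Overview}

The function $R(N)$ counts the points of $\Lambda_\alpha$ in the region under the graph of $\psi$. In Section \ref{slices} we cut this region into slices, the $k$th of which is mapped by $b_k$ into a cube of volume $\asymp V_k$. For $J\ge V_k$, a short dual vector creates an error of size $J$ in this slice with probability about $V_k^d/J^D$. This is the origin of the series \eqref{series}. In Section \ref{tails} we prove the corresponding upper bound for a union of slices.

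In Section \ref{decoupling} we show that distant slices behave as if they belonged to independent lattices with distribution $\mu$, and we group the slices into blocks. Part (i) then follows from Bernstein's inequality. Part (ii) is proved directly, by approximating $\alpha$ with rational hyperplanes. Until the end of Section \ref{decoupling}, implied constants depend only on $d$.

\subsection{Slices}\label{slices}

For real $x>0$ let $\psi(x)=\psi(\lceil x\rceil)$, $\Psi(x)=\int_0^x(2\psi)^d$, $V(x)=x(2\psi(x))^d$ and $\Delta(x)=R(\lfloor x\rfloor)-\Psi(x)$. Put
\begin{align*}
\Omega(x',x'')&=\{(y,x):x'<x\le x'',\ |y|<\psi(x)\},\\
\Delta_\Lambda(x',x'')&=\#(\Lambda\cap\Omega(x',x''))-\vol\Omega(x',x'').
\end{align*}
Then $\Delta_{\Lambda_\alpha}(x',x'')=\Delta(x'')-\Delta(x')$. For integers $k\ge0$ let
\[ N_k=\sup\{x>0:\psi(x)\ge2^{-k}x\},\qquad\psi_k=2^{-k}N_k,\qquad V_k=N_k(2\psi_k)^d . \]
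By monotonicity, $\psi(x)\ge\psi_k$ for $x\le N_k$, and $\psi(x)\le\psi_k$ for $x>N_k$. It follows that $N_0\le1/2$, $N_k\to\infty$, and
\[ N_k\le N_{k+1}\le2N_k,\qquad\psi_k/2\le\psi_{k+1}\le\psi_k,\qquad V_{k+1}\le2V_k,\qquad V_k\le V(N_k). \]
The $k$th \emph{slice} is $\Omega(N_k,N_{k+1})$. It may be empty, and its volume is at most $V_k$. Let
\[ X_k(\Lambda)=\sup_{N_k\le x'\le x''\le N_{k+1}}|\Delta_\Lambda(x',x'')| . \]

\begin{lem}\label{sumlemma}
\begin{enumerate}
\item[(i)] Let $\Phi>0$ be such that $\Phi(v)/v^{3/4}$ is nondecreasing and $\Phi(v)/v^d$ is nonincreasing. Then $\sum_{N_k\le x}\Phi(V_k)\ll\int_0^x\Phi(V)V^{-1}\,\mathrm d\Psi$. In particular, $\sum_{N_k\le x}V_k\ll\Psi(x)$.
\item[(ii)] If $\Omega(N_k,x)$ has volume $A$, then $\sigma^2A-O(\sqrt{V_kA})\le\Var_\mu\Delta_\Lambda(N_k,x)\le\sigma^2A$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $N_k/2\le t\le N_k$, then $V_k\le2V(t)$ and $V_k\asymp t^D2^{-kd}$. For fixed $t$, the sum of $\Phi(V_k)$ over these $k$ is therefore dominated by a geometric series, and is $\ll\Phi(V(t))$. Now integrate with respect to $\mathrm dt/t=\mathrm d\Psi/V$.

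(ii) Apply \eqref{rogers} to the indicator of $\Omega=\Omega(N_k,x)$. Only $p>0$ contributes, and the terms are symmetric in $p$ and $q$. The term with $p\le q$ equals $q^{-D}\vol\{v\in\Omega:pv/q\in\Omega\}$. As $\sum_{\gcd(p,q)=1}\max\{p,q\}^{-D}=\sigma^2$, the upper bound follows. If $v\in\Omega$ has last coordinate greater than $qN_k$, then $pv/q\in\Omega$ by monotonicity. The remaining $v$ have volume at most $\min\{A,qV_k\}\le\sqrt{qV_kA}$. Since $\sum_qq^{3/2-D}<\infty$, the lower bound follows.
\end{proof}

\subsection{Tail estimates}\label{tails}

We write dual vectors as $\xi=(h,\eta)$. Up to a null set, $\R^D$ is the disjoint union of the sectors
\[ S_m=\{(h,\eta):2^{-m-1}|h|<|\eta|\le2^{-m}|h|\},\qquad m\in\Z . \]

\begin{lem}\label{fourierlemma}
We have $\E X_k(\Lambda_\alpha)\ll1+V_k^{3/8}$ for all $k$. For any finite set $I$ of indices with $V_k\ge1$,
\[ \Big\|\sum_{k\in I}X_k\Big\|_{L^{7/4}(\mu)}\ll\sum_{k\in I}V_k^{3/8}+\Big(\sum_{k\in I}V_k^{3/4}\Big)^{4/7}. \]
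\end{lem}

\begin{proof}
If $V_k<1$, then the slice contains $O(1)$ points of $\Lambda_\alpha$ on average, and the first claim is clear. Let $V_k\ge1$ and $\eps=V_k^{-5/8}/4$. The map $(y,x)\mapsto(y/\psi_k,x/N_k)$ takes the sets in the definition of $X_k$ to
\[ \Omega=\{x'<x\le x'',\ |y|<\phi(x)\},\qquad1\le x'\le x''\le2, \]
with one nonincreasing function $\phi:\R\to[1/2,1]$. Let
\[ \Omega^\pm=\{x'\mp\eps<x\le x''\pm\eps,\ |y|<\phi(x\mp\eps)\pm\eps\}. \]
Then $\vol(\Omega^+\setminus\Omega^-)\ll\eps$. Fix a smooth probability density $\kappa$ supported in $[-1,1]^D$, and let $\kappa_\eps(v)=\eps^{-D}\kappa(v/\eps)$. We have $\one_{\Omega^-}*\kappa_\eps\le\one_\Omega\le\one_{\Omega^+}*\kappa_\eps$, so Poisson summation gives
\begin{equation}\label{poisson}
X_k(\Lambda)\ll V_k^{3/8}+\mathcal SF_k(\Lambda^*),
\end{equation}
where
\[ F_k(h,\eta)=V_kF(\psi_kh,N_k\eta),\qquad F(\xi)=|\widehat\kappa(\eps\xi)|\sup_{\pm,x',x''}|\widehat{\one}_{\Omega^\pm}(\xi)| . \]

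Every line parallel to a coordinate axis meets $\Omega^\pm$ in an interval, hence
\begin{equation}\label{decay}
F(\xi)\ll(1+|\xi|)^{-1}(1+\eps|\xi|)^{-2}.
\end{equation}
Integrating first in $y$, we see that $\widehat\one_{\Omega^\pm}(h,\eta)$ is the integral of $f_h^\pm(x)e^{-2\pi i\eta x}$ over a subinterval of $[0,3]$. Here $f_h^\pm$ does not depend on $x',x''$, and $|f_h^\pm|\ll\prod_i(1+|h_i|)^{-1}$. By Carleson's maximal inequality \cite[Chapter 6]{GR}, the supremum over all intervals has norm $\ll\prod_i(1+|h_i|)^{-1}$ in $L^2(\mathrm d\eta)$. For $M=1,2,4,\dots$, let $F^{(M)}$ be the restriction of $F$ to the shell $M\le1+|\xi|<2M$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{shell}
\int_\R F^{(M)}(h,\eta)\,\mathrm d\eta\ll\frac{M^{1/2}}{(1+\eps M)^2}\,\one_{\{|h|\le2M\}}\prod_{i=1}^d\frac1{1+|h_i|}.
\end{equation}
Thus $\int F^{(M)}\ll M^{3/5}(1+\eps M)^{-2}$, and summing over $M$ yields $\int F_k\ll\eps^{-3/5}\ll V_k^{3/8}$.

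Since $\Lambda_\alpha^*=\{(h,n-h\cdot\alpha):h\in\Z^d,\ n\in\Z\}$,
\[ \E\,\mathcal SF_k(\Lambda_\alpha^*)=(2\psi_k)^d\sum_{h\in\Z^d\setminus\{0\}}\int_\R F(\psi_kh,\eta)\,\mathrm d\eta+V_k\sum_{n\ne0}F(0,N_kn). \]
By \eqref{shell} and $\psi_k\le1/2$, the first term is again $\ll V_k^{3/8}$. The second is $O(1)$ by \eqref{decay} and $V_k\le N_k$. This proves the first claim.

By \eqref{decay} and \eqref{shell}, $\int(F^{(M)})^{7/4}\ll M^{3/5-3/4}$. The part of the shell that lies in $S_m$ has volume $\ll M^D2^{-|m|}$. Hence
\[ \int_{S_m}F^{7/4}\ll\sum_M\min\{M^{-3/20},M^D2^{-|m|}\}, \]
which decays exponentially in $|m|$. The map $(h,\eta)\mapsto(\psi_kh,N_k\eta)$ takes $S_m$ to $S_{m-k}$, so $\|F_k\one_{S_m}\|_{7/4}\ll V_k^{3/7}2^{-c|m-k|}$ with some $c>0$. By Young's convolution inequality,
\[ \Big\|\sum_{k\in I}F_k\Big\|_{7/4}^{7/4}\ll\sum_{m\in\Z}\Big(\sum_{k\in I}V_k^{3/7}2^{-c|m-k|}\Big)^{7/4}\ll\sum_{k\in I}V_k^{3/4}. \]
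The second claim now follows from \eqref{poisson} and \eqref{lp}.
\end{proof}

\begin{lem}\label{taillemma}
If $J$ is large enough and $I$ is a set of at most $J^{1/(20D)}$ indices, then
\[ \mu\Big(\sum_{k\in I}X_k>J\Big)\ll\sum_{k\in I}\frac{V_k}{J^2}\Big(\omega\Big(\frac{V_k}J\Big)+J^{-1/2}\Big). \]
\end{lem}

\begin{proof}
For the indices with $V_k>J$, the second term in Lemma \ref{fourierlemma} dominates the first, because $|I|\le J^{3/7-3/8}$. By Markov's inequality, their contribution exceeds $J/2$ with probability $\ll J^{-7/4}\sum V_k^{3/4}$, as required.

Assume from now on that $V_k\le J$ for all $k\in I$. Let $\rho_k=V_k^{1/D}$. The map $b_k$ takes the $k$th slice into a cube of side $O(\rho_k)$. As $\psi$ is monotone, its rescaled graph, with the jumps filled in, has length $O(\rho_k)$. Therefore \eqref{lipschitz} applies, and
\begin{equation}\label{three}
\sum_{k\in I}X_k(\Lambda)\ll|I|+\sum_{k\in I}\sum_{r=1}^{d-1}\frac{\rho_k^r}{(\lambda_1\cdots\lambda_r)(b_k\Lambda)}+\sum_{k\in I}\frac{\rho_k^d}{\lambda_1(b_k^{-1}\Lambda^*)}.
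\end{equation}
Let $J'=cJ$ with a small constant $c>0$. By \eqref{minima}, the double sum exceeds $J'$ with probability
\[ \ll|I|^D\sum_{k\in I}\sum_{r=1}^{d-1}V_k^rJ^{-D}\ll J^{-5/2}\sum_{k\in I}V_k . \]

It remains to show that the last sum in \eqref{three} exceeds $2J'$ with probability $O(P)$, where $P=J^{-D}\sum_{k\in I}V_k^d\le|I|/J$. Its terms of size at most $J'/|I|$ contribute at most $J'$. For each other term, the minimum $\lambda_1$ is attained at $b_k^{-1}\xi$ with a primitive $\xi\in\Lambda^*$ lying in
\[ B=\bigcup_{k\in I}\{\xi:|b_k^{-1}\xi|<|I|\rho_k^d/J'\}. \]
By Rogers' formula, $B$ contains two linearly independent vectors of $\Lambda^*$ with probability at most $(\vol B)^2\ll|I|^{2D}P^2\le P$. Outside this event all these terms come from the same $\pm\xi$. If the sum exceeds $2J'$, this vector satisfies
\[ f(\xi):=\sum_{k\in I}\frac{\rho_k^d}{|b_k^{-1}\xi|}>J'. \]
For $\xi\in S_m$ we have $|b_k^{-1}\xi|\ge\frac122^{|m-k|/D}|b_m^{-1}\xi|$. By Young's inequality,
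\[ \vol\{f>J'\}\ll J^{-D}\sum_{m\in\Z}\Big(\sum_{k\in I}\rho_k^d2^{-|m-k|/D}\Big)^D\ll P, \]
and Siegel's formula finishes the proof.
\end{proof}

\subsection{Approximation by independent lattices}\label{decoupling}

Let $T$ be large and $\ell=\lceil(\log T)^2\rceil$. Let $\mathcal R(x)$ be the set of all $1\le n\le x$ with $\|n\alpha\|<\psi(n)$. The next proof perturbs $\Lambda_\alpha$ in the non-expanding directions, a device also used in \cite{DFV}.

\begin{lem}\label{couplinglemma}
Let $\mathbf C(\Lambda)$ be a nonempty list of at most $2T$ counts $\#(\Lambda\cap\Omega(x',x''))$ with $N_{k+\ell}\le x'\le x''$ and $\Psi(x'')\le T$. Let $\Lambda'$ have distribution $\mu$ and be independent of $\alpha$. Then the laws of $(\mathcal R(N_k),\mathbf C(\Lambda_\alpha))$ and $(\mathcal R(N_k),\mathbf C(\Lambda'))$ are at total variation distance $O(T^{-10})$.
\end{lem}

\begin{proof}
Let $j=\lfloor\ell/2\rfloor$, $m=k+2j$ and $\eps=T^{-12}$. Partition $[0,1]^d$ into dyadic cubes $Q$ of side $2^{-k-j}$. For $n\le N_k$, the set $\{\|n\alpha\|<\psi(n)\}$ is a union of cubes of radius at least $2^{-k}$, so the cubes $Q$ that meet its boundary have total measure $\ll2^{-j}\psi(n)^d$. Thus, outside a set of measure $O(2^{-j}T)$, the set $\mathcal R(N_k)$ depends only on the cube containing $\alpha$. It is therefore enough to show that
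\begin{equation}\label{goal}
\sum_Q\int_Q\big(f_Q(\Lambda_\alpha)-\E_\mu f_Q\big)\,\mathrm d\alpha\ll T^{-10}
\end{equation}
whenever each $f_Q$ is a $[0,1]$-valued function of $\mathbf C$.

Let $H$ be the group of maps $(y,x)\mapsto(Ay,\theta\cdot y+sx)$ of determinant $1$, and let $\gamma\in H$ be within $\eps$ of the identity. Then $\gamma'=b_m^{-1}\gamma b_m$ has the same form with $2^m\theta$ in place of $\theta$. Every point of a set $\Omega=\Omega(x',x'')$ from our list satisfies $|y|<2^{-m}x$, so $\gamma'$ and its inverse change its $x$ and $|y|$ by factors $1+O(\eps)$. With $\phi=\min\{\psi,\psi_m\}$ and a suitable $t=1+O(\eps)$, both $\Omega$ and $\gamma'^{-1}\Omega$ thus lie between the sets
\[ \Omega^\pm=\{t^{\mp1}x'<x\le t^{\pm1}x'',\ |y|<t^{\pm1}\phi(t^{\mp1}x)\}. \]
By monotonicity, $\vol(\Omega^+\setminus\Omega^-)\ll\eps T$. The mean of $\#(\Lambda_\alpha\cap\Omega^\pm)$ is the sum of the volumes of the sections of $\Omega^\pm$ at integer $x$, which equals $\vol\Omega^\pm+O(\psi_m^d)$. Moreover $\psi_m^D\le2^{-m}T$. Summing over the list, we get
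\begin{equation}\label{perturb}
\PP\big(\mathbf C(\gamma'\Lambda_\alpha)\ne\mathbf C(\Lambda_\alpha)\big)\ll T(\eps T+\psi_m^d)\ll T^{-10}.
\end{equation}

Let $\varphi_Q(\Lambda)$ be the average of $f_Q(b_m^{-1}\gamma u(\beta)\Lambda)$ over $\gamma\in H$ and $\beta\in\R^d$ with respect to smooth bump functions of width $\eps$ at the identity and at $0$. The map $(\gamma,\beta)\mapsto\gamma u(\beta)$ is a local diffeomorphism to $\mathrm{SL}_D(\R)$, hence $\|\varphi_Q\|_{C^s}\ll T^{O(1)}$. Also $\E_\mu\varphi_Q=\E_\mu f_Q$. The value $\varphi_Q(b_m\Lambda_\alpha)$ is an average of $f_Q(\gamma'\Lambda_{\alpha+2^{-m}\beta})$. A translation by $2^{-m}\beta$ changes an integral over $Q$ by $O(\eps\vol Q)$. Together with \eqref{perturb}, this allows us to replace $f_Q(\Lambda_\alpha)$ by $\varphi_Q(b_m\Lambda_\alpha)$ in \eqref{goal}.

Write $\alpha\in Q$ as $\alpha_Q+2^{-k-j}\beta$ with $\beta\in[0,1]^d$. Then $b_m\Lambda_\alpha=b_ju(\beta)\Lambda_Q$, where $\Lambda_Q=b_{k+j}\Lambda_{\alpha_Q}$. By \eqref{km}, the cubes with $\lambda_1(\Lambda_Q)\ge\eps$ contribute $\ll2^{-cj}T^{O(1)}$. On the other cubes $\lambda_1(b_{k+j}\Lambda_\alpha)<2\eps$, that is, $\|n\alpha\|<2\eps2^{-(k+j)/D}$ for some $1\le n<2\eps2^{(k+j)d/D}$. This has probability $O(\eps^D)$, and \eqref{goal} follows.
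\end{proof}

We now define the blocks associated with $T$ and an interval $(x_0,x_1]$, where $x_0\ge0$ and $\Psi(x_1)\le T$. Let $k_0$ be the least index with $N_{k_0}\ge x_0$. The \emph{initial part} of the interval is $(x_0,\min\{N_{k_0+\ell},x_1\}]$.

Consider the indices $k\ge k_0+\ell$ with $N_k<x_1$, and give $k$ the weight $V_k$. The total weight is $O(T)$ by Lemma \ref{sumlemma}. Call $k$ \emph{marked} if adding $V_k$ makes the running sum of the weights reach or pass a new multiple of $1/T$. There are $O(T^2)$ marked indices, and any run of unmarked indices has weight less than $1/T$.

Cut the indices into consecutive segments with exactly $\ell$ marks each, allowing fewer in the last one. Collect the segments with $\ell$ marks into consecutive groups of $\ell+1$. In each complete group, select the lightest segment other than the first. The selected segments are the \emph{short blocks}, and the intervals of indices left after their removal are the \emph{long blocks}. The short blocks have total weight $O(T/\ell)$. Each block has at most $2\ell^2$ marks, and any two blocks of the same kind are separated by at least $\ell$ indices.

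A block $W=\{k',\dots,k''-1\}$ corresponds to the interval $(N_{k'},x_W]$ with $x_W=\min\{N_{k''},x_1\}$. Let $Z_W(\Lambda)=\Delta_\Lambda(N_{k'},x_W)$. Let $Z_W^*(\Lambda)$ be the maximum of $|\Delta_\Lambda(N_{k'},x)|$ over $x=x_W$ and over the points $x$ of the interval with $\Psi(x)\in\Z$. By monotonicity of the count, $|\Delta_\Lambda(N_{k'},x)|\le Z_W^*+1$ on the whole interval. Finally, let
\[ \Theta(x,J)=\frac1{J^2}\int_0^x\omega\Big(\frac VJ\Big)\,\mathrm d\Psi . \]

\begin{lem}\label{blocklemma}
\begin{enumerate}
\item[(i)] With probability $1-O(T^{-1/50})$, we have $|\Delta(x)-\Delta(x_0)|\le T^{2/5}$ throughout the initial part.
\item[(ii)] Let $W$ run over the blocks of one kind. The joint law of $\mathcal R(x_0)$ and the pairs $(Z_W,Z_W^*)(\Lambda_\alpha)$ changes by $O(1/T)$ in total variation if the pairs are instead evaluated at lattices with distribution $\mu$, independent of each other and of $\alpha$.
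\item[(iii)] We have $\E_\mu Z_W=0$, $\sum_{W\text{ short}}\Var_\mu Z_W\ll T/\ell$ and $\sum_{W\text{ long}}\Var_\mu Z_W\le\sigma^2\Psi(x_1)$. If $V_k\le T^{4/5}$ whenever $N_k<x_1$, then
\[ \sum_{W\text{ long}}\Var_\mu Z_W=\sigma^2(\Psi(x_1)-\Psi(x_0))+O(T/\log T). \]
\item[(iv)] For all $J\ge T^{9/20}$,
\begin{align*}
\sum_W\mu(Z_W^*>J)&\ll\Theta(x_1,J)+T^{-1/8},\\
\sum_W\E_\mu Z_W^2\one_{\{|Z_W|>J\}}&\ll J^{1-d}\int_0^{x_1}V^{d-1}\,\mathrm d\Psi+T^{4/5}.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
Apart from $(0,N_0]$, which contains no integer, the initial part is covered by at most $\ell+1$ slices with $V_k\le T$. So (i) follows from Lemma \ref{fourierlemma} and Markov's inequality. For (ii), apply Lemma \ref{couplinglemma} to each of the $O(T^2)$ blocks, starting with the last one.

The first claims of (iii) follow from Siegel's formula and Lemma \ref{sumlemma} (ii). Under the extra assumption, the long blocks have total volume $\Psi(x_1)-\Psi(x_0)+O(T/\ell)$. Every long block except the first starts at an index $k'$ such that $k'-1$ lies in a short block. Since $V_{k'}\le2V_{k'-1}$, the sum of $V_{k'}$ over all long blocks is $O(T/\ell)$. Lemma \ref{sumlemma} (ii) and the Cauchy--Schwarz inequality give the last claim of (iii).

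For (iv), let $Y_W$ be the sum of $X_k$ over the marked $k\in W$. Let $U_W$ be the number of lattice points in the unmarked slices of $W$, and $w_W\ll\ell^2/T$ the weight of these slices. Then $Z_W^*\le Y_W+U_W+1$. Lemma \ref{taillemma} and Lemma \ref{sumlemma} (i) show that for all $t\ge J/3$,
\[ \sum_W\mu(Y_W>t)\ll\Theta(x_1,t)+Tt^{-5/2}\le t^{-D}\int_0^{x_1}V^{d-1}\,\mathrm d\Psi+Tt^{-5/2}. \]
Taking $t=J/3$, respectively integrating against $t\,\mathrm dt$, gives both bounds for $Y_W$.

Write $U_W=\sum_v\nu(v)$, where $v$ runs over the primitive lattice vectors and $\nu(v)$ is the number of positive multiples of $v$ in the unmarked slices. If $\nu(v)\ge t$, then $tv$ lies in one of the boxes $\{|y|<\psi_k,\ 0<x\le2N_k\}$ with $k\in W$ unmarked. The mean number of such $v$ is thus $\ll w_Wt^{-D}$. By Rogers' formula, $\sum_{v\ne v'}\nu(v)\nu(v')$ has mean at most $w_W^2$. Either this sum is at least $U_W^2/2$, or $\nu(v)>U_W/2$ for some $v$. Hence
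\[ \sum_W\E_\mu U_W^2\one_{\{U_W>J/3\}}\ll\sum_W(w_W/J+w_W^2)\ll T/J+\ell^2, \]
which gives both bounds for $U_W$.
\end{proof}

We refer to the variables after the replacement in (ii) as the \emph{independent model}.

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{zeroone} (i)]
Fix $c>\limsup L/G$ and $0<\delta<1$. Implied constants may depend on them. For large $r$, let $J=J_r=(1+\delta)^r$, and let $n_r$ be the largest $n$ with $G(n)\le J_r$. Since $L(n_r)\le cJ$,
\begin{equation}\label{mass}
\Psi(n_r)\le(c^2+o(1))\frac{J^2}{2\log r}.
\end{equation}
Let $\theta=\theta_r=\Theta(n_r,J_r)+r^{-2}$. For fixed $v$, the sequence $J_r^{-2}\omega(v/J_r)$ decreases geometrically. Interchanging summation and integration, we deduce from the convergence of \eqref{series} that $\sum_r\theta_r<\infty$.

Use the blocks for $T=J^2$ and $(0,n_r]$. Put $z=\theta^{1/(2D)}J$, so that $z\ge T^{9/20}$ for large $r$. As $\Theta(x,tJ)\le t^{-D}\Theta(x,J)$ for $t\le1$, Lemma \ref{blocklemma} (iv) gives
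\[ \sum_W\mu(Z_W^*>\delta J)\ll\theta\qquad\text{and}\qquad\sum_W\mu(|Z_W|>z)\ll\theta^{1/2}. \]
Consider the independent model for one kind of block. With probability $1-O(\theta)$, all $Z_W^*$ are at most $\delta J$, and $|Z_W|>z$ for at most one $W$. Let $Z_W'=Z_W\one_{\{|Z_W|\le z\}}$. By the Cauchy--Schwarz inequality, $\sum_W|\E_\mu Z_W'|\ll J\theta^{1/4}=o(J)$. If $B\ge\sum_W\Var_\mu Z_W$, then by the maximal form of Bernstein's inequality, some partial sum of the variables $Z_W'-\E_\mu Z_W'$ exceeds $t$ in absolute value with probability at most
\[ 2\exp\Big(-\frac{t^2}{2B+2tz}\Big)\le2\exp\Big(-\frac{t^2}{2(1+\delta)B}\Big)+2\exp\Big(-\frac{\delta t}{4z}\Big). \]
For the long blocks take $B=\sigma^2\Psi(n_r)$ and $t=(1+\delta)\sigma cJ$. For the short blocks take $B\asymp J^2/r^2$ and $t=\delta J$. In both cases, using \eqref{mass}, the right hand side is $\ll r^{-1-\delta/2}+\theta$.

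All these probabilities are summable in $r$, as are the errors in Lemma \ref{blocklemma} (i) and (ii). By the Borel--Cantelli lemma, almost surely
\[ \max_{N\le n_r}|\Delta(N)|\le((1+\delta)\sigma c+5\delta)J_r \]
for all large $r$. For $n_{r-1}<N\le n_r$ we have $J_r<(1+\delta)G(N)$. Letting $\delta\to0$ and $c\to\limsup L/G$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeroone} (ii)]
Let $G_k=G(\lceil N_k\rceil)$. For integers $N_k<n\le N_{k+1}$ we have $V(n)\le2V_k$ and $G(n)\ge G_k$, and the sum of $1/n$ over this range is $O(1)$. The divergence of \eqref{series} thus implies $\sum_kV_k^d/G_k^D=\infty$. Fix a small $\eps>0$ and put $H_k=\eps V_k/(G_k\psi_k)$. Then $2^{-k}H_k^D=2^d\eps^DV_k^d/G_k^D$.

Consider the primitive vectors $h\in\Z^d$, up to sign, for which $H_k/2<|h|\le H_k$ for some $k$, and let $k(h)$ be the least such $k$. Since $d\ge2$,
\[ \sum_h2^{-k(h)}|h|\gg\sum_k2^{-k}\sum_{H_k/2<|h|\le H_k}|h|\gg\sum_{k:\,H_k\ge1}2^{-k}H_k^D=\infty . \]
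For linearly independent $h$ and $h'$, the pair $(h\cdot\alpha,h'\cdot\alpha)$ is uniformly distributed modulo $\Z^2$. The events $\|h\cdot\alpha\|\le2^{-k(h)}|h|$ are therefore pairwise independent, and almost surely infinitely many of them occur. Each $k$ equals $k(h)$ for only finitely many $h$, so these events involve arbitrarily large $k$.

Suppose the event for $h$ occurs, and let $k=k(h)$ be large. In $\R^d/\Z^d$, the open cubes of radius $\psi_k/4$ centered at $n\alpha$, $0\le n\le N_k/2$, have total volume $\gg V_k$. They all lie in the set $\{z:\|h\cdot z\|\le d\psi_kH_k\}$, whose measure is at most $2d\eps V_k/G_k$. So some point lies in $\gg G_k/\eps$ of these cubes. Taking differences, we find $\gg G_k/\eps$ integers $1\le n\le N_k/2$ with $\|n\alpha\|<\psi_k/2$.

Let $n_*$ be the largest of them. The sums $n_*+n$ lie in $(n_*,2n_*]$ and satisfy $\|(n_*+n)\alpha\|<\psi_k\le\psi(n_*+n)$. Thus
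\[ R(2n_*)-R(n_*)\gg G_k/\eps,\qquad\text{while}\qquad\Psi(2n_*)-\Psi(n_*)\le V(n_*)\ll G_k, \]
with constants independent of $\eps$. Since $G(2n_*)\le G_k$ and $n_*\to\infty$ with $k$, we obtain $\limsup|\Delta(N)|/G(N)\gg1/\eps$ almost surely. Now let $\eps\to0$.
\end{proof}

\section{Proof of Theorem \ref{lil}}\label{lilproof}

\begin{proof}[Proof of (i)]
Theorem \ref{zeroone} (i) with $G=L$ gives $\limsup|\Delta|/L\le\sigma$. We show that $\limsup\Delta/L\ge\sigma$. The same argument applies to $-\Delta$.

Fix a large $K$. Let $T=T_r=K^r$, define $x_r$ by $\Psi(x_r)=T_r$, and put
\[ J_r=\sqrt{2T_r\log\log T_r},\qquad\pi_r=J_r^{-D}\int_0^{x_r}V^{d-1}\,\mathrm d\Psi . \]
The hypothesis implies $\sum_r\pi_r<\infty$. Call $r$ \emph{good} if $\pi_r\le r^{-1/2}$. The sum of $r^{-1/2}$ over all other $r$ converges, so $\sum_{r\text{ good}}1/r=\infty$.

Let $r$ be good and large. Consider the independent model for the long blocks associated with $T$ and $(x_{r-1},x_r]$, and let $z=r^{-1/(4D)}J_r$. Lemma \ref{blocklemma} (iv) gives
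\begin{equation}\label{lindeberg}
\sum_W\mu(|Z_W|>z)\ll r^{-1/4},\qquad\sum_W\E_\mu Z_W^2\one_{\{|Z_W|>z\}}\ll r^{-1/4}J_r^2=o(T).
\end{equation}
By Lemma \ref{sumlemma} (i), $V_k^d\ll J_r^D$ whenever $N_k<x_r$. Hence $V_k\le T^{4/5}$, and the variance asymptotics in Lemma \ref{blocklemma} (iii) apply.

Condition on the event that $|Z_W|\le z$ for all $W$, which has probability $1-o(1)$. The variables remain independent. By \eqref{lindeberg} and the Cauchy--Schwarz inequality, the absolute values of their conditional means add up to $o(T^{1/2})$, and their conditional variances add up to $B\sim\sigma^2(1-1/K)T$. Let $t=(1-1/K)\sigma J_r$. Then $t^2/(2B)\sim(1-1/K)\log r$ and $tz/B\to0$. By Kolmogorov's lower exponential bound \cite[Theorem 5.2.2]{ST}, the inequality $\sum_WZ_W>t$ has probability at least $r^{-1+1/K+o(1)}\ge1/r$ in the independent model.

Let $A_r$ be the event $\sum_{W\text{ long}}Z_W(\Lambda_\alpha)>t$. It is determined by $\mathcal R(x_r)$. By Lemma \ref{blocklemma} (ii), every event $E$ determined by $\mathcal R(x_{r-1})$ satisfies
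\[ \PP(E\setminus A_r)\le(1-1/r)\PP(E)+O(K^{-r}). \]
By iteration, the probability that $A_r$ fails for all good $r\ge r_0$ is $O(K^{-r_0})$. So almost surely $A_r$ occurs infinitely often.

By Lemma \ref{blocklemma} (i)--(iii) and Chebyshev's inequality, the initial part and the short blocks contribute at most $2T_r^{1/2}$ in absolute value, except with probability $O(r^{-2})$. The upper bound already proved gives $|\Delta(x_{r-1})|\le(\sigma K^{-1/2}+o(1))J_r$. Therefore, almost surely,
\[ \limsup_{r\to\infty}\Delta(x_r)/J_r\ge\sigma(1-K^{-1}-K^{-1/2}). \]
As $|\Delta(x)-\Delta(\lfloor x\rfloor)|\le1$, letting $K\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of (ii)]
Use the blocks for $T=\Psi(N)$ and $(0,N]$. By Lemma \ref{blocklemma} (i)--(iii), the initial part and the short blocks contribute $o(T^{1/2})$ in probability, and the variances of the long blocks add up to $(\sigma^2+o(1))T$. For fixed $\delta>0$ and $J=\delta T^{1/2}$, the second bound in Lemma \ref{blocklemma} (iv) is $o(T)$. This is Lindeberg's condition in the independent model, and Lemma \ref{blocklemma} (ii) transfers the central limit theorem to $\Delta(N)$.
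\end{proof}

\begin{proof}[Proof of (iii)]
Use the blocks for $T=2^r$ and $(0,x_r]$, where $\Psi(x_r)=T$. Since $V(\lfloor N_k\rfloor+1)\le2V_k$ for large $k$, we have $V_k\to\infty$. So for large $r$ all indices in the blocks are marked, and each block has at most $2\ell^2$ indices. Lemma \ref{fourierlemma} gives $\E_\mu X_k^{7/4}\ll V_k^{3/4}$. By H\"older's inequality and Lemma \ref{sumlemma} (i),
\[ \sum_W\E_\mu(Z_W^*)^{7/4}\ll\ell^2\int_0^{x_r}V^{-1/4}\,\mathrm d\Psi\ll\ell^2T^{7/8-\eps/4}. \]
In the independent model, the inequalities of von Bahr--Esseen \cite{BE} and Doob give the same bound for the moment of order $7/4$ of the largest absolute partial sum of the $Z_W$. By Markov's inequality and Lemma \ref{blocklemma} (i) and (ii),
\[ \PP\Big(\max_{N\le x_r}|\Delta(N)|>T^{1/2-\eps/8}\Big)\ll\ell^2T^{-\eps/32}+T^{-1/50}. \]
The right hand side is summable in $r$, and the claim follows from the Borel--Cantelli lemma.
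\end{proof}

\end{document}
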